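# One Linear-Time Scheme for Optimally Compressing Non-Hereditary Classes of Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compression scheme is optimal for a graph class if it encodes and decodes in linear time and exceeds the information-theoretic minimum by $o(n)$ bits on $n$-node members. General constructions are known for hereditary classes, whereas non-hereditary classes have needed individual treatment. For every $h$ we give one deterministic scheme that is simultaneously optimal for all *narrow* classes of $K_h$-minor-free graphs. Roughly, a class is narrow if membership can be certified by passing $o(k^2)$ bits across each cut of $k$ nodes. The scheme is told nothing about the class, needs no embedding, and supports navigation queries in constant time. We prove that every class defined by first-order logic, connectivity, minors, cardinality constraints and existential set quantifiers is narrow. In particular, the $\kappa$-connected graphs of genus at most $g$ have an optimal scheme for all fixed $\kappa$ and $g$, which answers a question of Lu. The threshold is sharp: with $O(k^2)$ in place of $o(k^2)$, optimal compression can be impossible for every algorithm.

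## 1 Introduction

Let $\mathrm{num}(\mathcal G,n)$ count the $n$-node graphs of a class $\mathcal G$ up to isomorphism. Some of these graphs need about $\log \mathrm{num}(\mathcal G,n)$ bits under any encoding, where logarithms are binary. We study when this bound can be met in linear time. A *compression scheme* $A$ maps a graph $G$ to a binary string $\mathrm{Code}_A(G)$, from which its decoder recovers an isomorphic copy of $G$. We call $A$ *optimal* for $\mathcal G$ if the following hold for the $n$-node members of $\mathcal G$.

- *Condition C1:* Encoding takes $O(n)$ time.
- *Condition C2:* Decoding takes $O(n)$ time.
- *Condition C3:* $\mathrm{Code}_A(G)$ has at most $\log\mathrm{num}(\mathcal G,n)+o(n)$ bits.

These conditions follow Lu [Lu14], with two differences. We measure decoding time by $n$, since a codeword can be much shorter than its graph. Also, Lu's third condition asks only for $\beta n+o(n)$ bits, where $\beta=\limsup \frac1n\log\mathrm{num}(\mathcal G,n)$. Ours is stronger.

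Lu obtained optimal schemes for all subgraph-closed classes of bounded genus. Classes specified by connectivity, regularity or spanning structures are not closed under subgraphs. For such classes Lu gave a method that applies when each part of a separated graph can be cheaply completed to a member of the class. He carried it out for triangulations and floorplans, and left open the case of $O(1)$-connected graphs of genus $O(1)$. We give a general criterion that requires no completion, together with one scheme that serves all classes meeting it.

Graphs are finite and simple. Their nodes and arcs (ordered pairs of adjacent nodes) may have colors from a fixed finite set, so directed graphs are included. A *piece* is a graph with a list of distinct *boundary* nodes. Its other nodes are *inner*, and isomorphisms of pieces preserve the list. If pieces $H$ and $P$ induce the same graph on their boundary lists, then $H\oplus P$ is the graph obtained by identifying the two lists.

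Let $\mathcal K$ be a class. A piece $P$ is *live* if $H\oplus P\in\mathcal K$ for some $H$. Two pieces $P$ and $Q$ are *interchangeable* if they have the same boundary graph and the same number of inner nodes, and
$$H\oplus P\in\mathcal K\iff H\oplus Q\in\mathcal K\qquad\text{for all }H .$$
The *index* $\iota(k,s)$ of $\mathcal K$ counts the interchangeability classes of live pieces with $k$ boundary nodes and $s$ inner nodes. The index is *subquadratic* if for every $\delta>0$ there is a $K$ such that
$$\iota(k,s)\le 2^{\delta(k^2+s)+K}\qquad\text{for all }k,s .$$
A *marking* of a graph is a second coloring of its nodes and arcs from a fixed finite set. It plays the role of a certificate. A class $\mathcal G$ is *narrow* if it is obtained by erasing the markings from a class of marked graphs with subquadratic index.

**Theorem 1.1.** *For every $h$ there is a deterministic compression scheme $A_h$ for $K_h$-minor-free graphs with the following properties.*

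1. *$A_h$ is optimal for every narrow class of $K_h$-minor-free graphs.*
2. *The codeword, together with a table of $n^{o(1)}$ bits that depends only on $n$, answers color, degree and adjacency queries in $O(1)$ time. It also lists the neighbors of a node in $O(1)$ time each.*

Queries use the node numbers of the decoded graph. Only the $o(n)$ term depends on the class. The next theorem supplies narrow classes.

**Theorem 1.2.** *Let $\Phi$ assert that there exist a fixed number of node sets and edge sets satisfying a fixed Boolean combination of statements of the following kinds:*

1. *a first-order sentence about the graph and the sets;*
2. *the subgraph formed by one of the node sets and one of the edge sets is $\kappa$-connected;*
3. *such a subgraph has a fixed graph $F$ as a minor;*
4. *the tuple of sizes of the sets lies in a prescribed, arbitrary set of tuples.*

*Then the $K_h$-minor-free graphs satisfying $\Phi$ form a narrow class.*

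Every minor-closed class has finitely many excluded minors [RS04], so we obtain an answer to Lu's question.

**Corollary 1.3.** *For every $\kappa$, the $\kappa$-connected members of any proper minor-closed class have an optimal compression scheme. This includes the $\kappa$-connected graphs of genus at most $g$.*

One may add any combination of being $d$-regular, bipartite, $3$-colorable, triangle-free or Hamiltonian, having a perfect matching, or having a prescribed number of edges. For instance, $A_5$ is optimal for $5$-connected planar graphs, for $3$-connected cubic bipartite planar graphs, and for Hamiltonian planar graphs with exactly $2n$ edges. No enumeration of these classes is needed.

The hypothesis of Theorem 1.1 cannot be relaxed to a quadratic one.

**Theorem 1.4.** *There is an infinite class of $2$-colored planar graphs with at most one member of each order and with $\iota(k,s)\le 2^{O(k^2+\log^2(s+2))}$, such that every computable decoder needs at least $n/2$ bits for all but finitely many members.*

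**Technical overview.** We cut the input into very small parts, as in earlier schemes. A part need not resemble any member of the class. We therefore compare its codeword with the number of pieces that could take its place. There are two obstacles.

The first is that the scheme does not know which pieces are interchangeable. It encodes each small part by a shortest program, found by exhaustive search. The analysis cuts the part again, into pieces of constant size $r$ with $O(\sqrt r)$ boundary nodes. Their interchangeability classes fit in a finite dictionary, and naming a class costs $o(r)$ bits. This is where the quadratic threshold arises.

The second is that different replacements can give isomorphic graphs. If a graph has $t=\Theta(n/\log n)$ components, their order accounts for $\log t!=\Theta(n)$ bits, which an optimal scheme cannot afford to store. Lemma 3.4 shows that the only significant loss of this kind comes from permuting components with the same neighborhood. The scheme stores those components as a multiset and saves the matching number of bits.

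**Related work.** He, Kao and Lu [HKL00] gave a separator-based method with $O(n\log n)$ running time, which Lu [Lu14] made linear. Blelloch and Farzan [BF10] encode monotone separable classes in optimal space with constant-time queries. Hammer, Kammer and Meintrup [HKM22] construct that encoding for minor-free graphs in linear time and without an embedding; see also [Me26]. These are the closest general results. Our contribution is the non-hereditary case, with a scheme independent of the class.

Class-specific optimal encodings are known for plane triangulations and $3$-connected planar maps [PS06, FPS08, CDS08]. Universal codes are known for arrays [LZ86], trees [MNSW21] and labeled sparse graphs [DA23].

We use several established ideas. Interchangeability is the Myhill–Nerode equivalence for graphs [AF93], familiar from kernelization [BFL+16]. Describing an object by a set and a position in that set is standard in Kolmogorov complexity [LV08]. Our multiset encoding is a form of Elias–Fano coding [El74]; see [St15] for multiset compression in general. Further credits appear where they are needed.

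**Outline.** Section 2 collects facts on minor-free graphs. Section 3 separates a piece and counts its replacements. Section 4 proves Theorem 1.1. Section 5 proves Theorems 1.2 and 1.4. Section 6 lists what remains open.

## 2 Preliminaries

We work on a word RAM with $\Theta(\log n)$-bit words, and inputs are adjacency lists. Hidden constants may depend on $h$ and on the color set. We write $N(C)$ for the set of nodes outside $C$ with a neighbor in $C$, and put $N[C]=C\cup N(C)$ and $x^+=\max\{x,0\}$.

### 2.1 Minor-free graphs

**Lemma 2.1.** *Let $G$ be a $K_h$-minor-free graph with $m$ nodes.*

1. *[Ma67] $G$ has $O(m)$ edges. Hence it has $O(m+1)$ cliques, and an orientation with out-degrees $O(1)$ can be found in $O(m)$ time.*
2. *[BBK03] $G$ has an $O(m)$-bit description from which a copy can be recovered in polynomial time.*
3. *[BKL+26] In deterministic $O(m)$ time one can find $O(\sqrt m)$ nodes whose removal leaves components with at most $2m/3$ nodes.*
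4. *[Fr87, AST90] For every $r\ge1$ there is a set of $O(m/\sqrt r)$ nodes whose removal leaves components that each have at most $r$ nodes and $O(\sqrt r)$ neighbors.*

Statement 4 is Frederickson's $r$-division, obtained from the weighted separator theorem of Alon, Seymour and Thomas.

For a node set $X$, the *outline* of $(G,X)$ is obtained from $G[X]$ as follows. For each distinct neighborhood $A$ of a component of $G-X$, add one specially colored node adjacent to the nodes of $A$. The outline is a minor of $G$. The following fact is standard.

**Lemma 2.2.** *If $G$ is $K_h$-minor-free, then the outline of $(G,X)$ has $O(|X|+1)$ nodes and edges. Moreover, the sum of $|N(C)|$ over the components $C$ of $G-X$ with $|N(C)|\ge h$ is $O(|X|)$.*

*Proof.* Start with the edgeless graph $J$ on $X$ and scan the components. If $N(C)$ contains two nodes that are non-adjacent in $J$, use $C$ to join them. The final $J$ is a minor of $G$, so $O(|X|)$ components are used.

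The neighborhood of an unused component is a clique of $J$. It has fewer than $h$ nodes, since $J$ has no $K_h$. Thus there are $O(|X|+1)$ distinct neighborhoods, and $O(|X|)$ components have at least $h$ neighbors. Both claims follow by applying Lemma 2.1(1) to the corresponding minors. ∎

### 2.2 Negligible quantities

For a piece $P$ with $k$ boundary nodes and $s$ inner nodes, write
$$m=s+k,\qquad \ell=\lceil\log(m+2)\rceil,\qquad \|P\|=s+(k+1)\ell^2 .$$
The parameters of a piece $P_i$ carry the subscript $i$. A function $f$ of pieces is *negligible* if for every $\varepsilon>0$ there is a $K$ such that
$$f(P)\le\varepsilon s+K(k+1)\ell^2$$
wherever $f$ is defined. Sums and positive constant multiples of negligible functions are negligible. Pieces of bounded size can always be absorbed into $K$. A whole $n$-node graph is a piece with $k=0$, and on such pieces a negligible function is at most $o(n)$.

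## 3 Separation and replacement

### 3.1 The children of a piece

The next proof contracts clusters to speed up recursive separation, as in [Fr87, HKM22].

**Lemma 3.1.** *Given a $K_h$-minor-free piece $P$, one can find in $O(m)$ time a set $X$ containing the boundary such that $|X|=O(k+s/\ell^3)$ and $|N[C]|\le4\ell^{19}$ for every component $C$ of $P-X$.*

*Proof.* Put into $X$ the boundary and the $O(m/\ell^3)$ nodes of degree greater than $\ell^3$. Consider each remaining component with at least $\ell$ nodes. Traverse a spanning tree bottom-up, and cut off the current subtree whenever it has at least $\ell$ nodes. Merge the leftover at the root with an adjacent subtree. This produces connected clusters with between $\ell$ and $2\ell^4$ nodes.

Contracting the clusters gives a minor $J$ with at most $m/\ell$ nodes. Apply Lemma 2.1(3) recursively until every component of $J$ has at most $\ell^{12}$ nodes. This takes $O((m/\ell)\log m)=O(m)$ time.

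When a component with $x$ nodes is split, charge $O(1/\sqrt x)$ to each of its nodes. The charges to one node are bounded by a geometric series with sum $O(\ell^{-6})$. Hence $O(m/\ell^7)$ clusters are removed. Add their $O(m/\ell^3)$ nodes to $X$. Each remaining component has at most $2\ell^{16}$ nodes, all of degree at most $\ell^3$. ∎

Number the nodes of $X$, beginning with the boundary list. Each component $C$ of $P-X$ defines a *child* of $P$: the piece $P[N[C]]$ with boundary $N(C)$ in increasing order.

Let $\tau=(\log\ell)^{1/3}$. A child is *tiny* if it has fewer than $h$ boundary nodes and fewer than $\tau$ inner nodes. Otherwise it is *proper*. The proper children with a given boundary form a *family*. We denote the proper children by $P_i$, and let $t_i$ be the number of members of the family of $P_i$.

**Lemma 3.2.** *The function $(|X|+1)\ell^2$ is negligible. If $f$ is negligible, then so is $\sum_i f(P_i)$. Moreover, $\sum_i\|P_i\|=O(\|P\|)$.*

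*Proof.* The first claim follows from $(|X|+1)\ell^2=O(s/\ell+(k+1)\ell^2)$.

Since $\sum_i s_i\le s$, the other claims follow once $\sum_i(k_i+1)\ell_i^2$ is shown to be negligible. By Lemma 2.2, the children with $k_i\ge h$ contribute $O(|X|\ell^2)$. Every other proper child has $s_i\ge\tau$ and contributes at most $h\lceil\log(s_i+h+2)\rceil^2$. For any $\varepsilon>0$, this is at most $\varepsilon s_i$ once $\ell$ is large enough. ∎

### 3.2 Counting replacements

Fix a class $\mathcal K$ of marked $K_h$-minor-free graphs with subquadratic index. The *pattern* of a piece is the multiset of neighborhoods of the components induced by its inner nodes. Each neighborhood is recorded as a set of positions in the boundary list. Write $P\approx Q$ if the marked pieces $P$ and $Q$ are interchangeable and have the same pattern.

For a live piece $P$, let $\mathrm{Var}(P)$ be the set of isomorphism classes of unmarked pieces obtained by erasing the marking of some $Q\approx P$. Put
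$$v(P)=\log|\mathrm{Var}(P)| .$$
A *subpiece* of $P$ is a piece $P[N[I]]$ with boundary $N(I)$, where $I$ is a set of inner nodes of $P$.

**Lemma 3.3.** *Subpieces of live pieces are live. Replacing a subpiece of $P$ by a $\approx$-equivalent piece gives a piece $Q\approx P$. The number of $\approx$-classes of live pieces also satisfies the subquadratic bound.*

*Proof.* A subpiece of $P$ is also a subpiece of every graph $H\oplus P$. This gives the first claim, and shows that $Q$ and $P$ are interchangeable.

Contracting the inner components of the subpiece does not change the pattern of $P$. The contracted graph depends on the subpiece only through its boundary graph and its pattern. Hence $Q$ and $P$ have the same pattern.

By Lemma 2.2, a pattern can be written in $O((k+1)\ell)$ bits. For every $\delta>0$, this is at most $\delta(k^2+s)$ plus a constant. ∎

Below is the main lemma of this section.

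**Lemma 3.4.** *Every live piece $P$ satisfies*
$$\sum_i\bigl(v(P_i)-\log t_i\bigr)^+\le v(P)+|X|\,\ell .$$

*Proof.* Call $P_i$ *free* if $|\mathrm{Var}(P_i)|>t_i$. For each free child, choose an element of $\mathrm{Var}(P_i)$ and replace $P_i$ by a marked piece, $\approx$-equivalent to $P_i$, that represents it. By Lemma 3.3, erasing the marking of the result gives an element of $\mathrm{Var}(P)$. We bound the number of choices that give a fixed element $Q$.

Each such choice places the numbered set $X$ inside $Q$, in one of at most $m^{|X|}$ ways. Fix a placement. A replacement has the same pattern as the child it replaces. Its inner nodes therefore form a single component whose neighborhood is its whole boundary. So the placement determines, for every $A\subseteq X$, the multiset of isomorphism classes of the children with boundary $A$.

Subtracting the unchanged children gives the multiset of elements chosen in each family. If a family has $t$ members, of which $f$ are free, this multiset arises from at most $f!\le t^f$ choices. Therefore
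$$|\mathrm{Var}(P)|\ \ge\ m^{-|X|}\prod_{P_i\text{ free}}\frac{|\mathrm{Var}(P_i)|}{t_i}.$$
Taking logarithms proves the lemma. ∎

## 4 The compression scheme

A *code* maps each unmarked $K_h$-minor-free piece, given by adjacency lists, to a string that determines the piece up to isomorphism. We apply codes to marked pieces by ignoring the marking. A code $\mathsf C$ is *tight* if both of the following hold.

- *Property T1:* $|\mathsf C(P)|=O(\|P\|)$.
- *Property T2:* For every class $\mathcal K$ as in Section 3.2, the function $|\mathsf C(P)|-v(P)$ is negligible on live pieces.

We first give a slow tight code, and then a transformation that preserves tightness and reduces the work to much smaller pieces.

### 4.1 The base code

Fix a universal Turing machine $U$. It simulates any machine with polynomial slowdown when given a prefix that depends only on that machine. A *description* of $P$ is either

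- a $0$ followed by an $O(m^2+1)$-bit adjacency matrix of $P$, or
- a $1$ followed by an input on which $U$ prints a copy of $P$ within $2^{m^2}$ steps.

Let $\mathsf B(P)$ be the lexicographically first among the shortest descriptions of $P$.

**Lemma 4.1.** *The code $\mathsf B$ is tight. Tables of $\mathsf B$ and its inverse, for all pieces with at most $M$ nodes, can be built in $2^{O(M^2)}$ time.*

*Proof.* Exhaustive search builds the tables. Lemma 2.1(2), together with the positions of the boundary nodes, gives a description of $O(m+(k+1)\ell)$ bits. This proves Property T1.

For Property T2, fix $\mathcal K$ and $\varepsilon$. We will choose a small $\delta>0$ and then a large $r$. Let $K_\delta$ be the constant in the subquadratic bound for $\approx$. Let $P$ be live.

Apply Lemma 2.1(4) to $P$. Form $Y$ from the resulting set by adding all components that contain a boundary node, and the boundary itself. Then $|Y|=O(m/\sqrt r+rk)$. Every component of $P-Y$ has at most $r$ nodes and $O(\sqrt r)$ neighbors.

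Merge components with equal neighborhoods into *bundles* of at most $r$ nodes, so that each neighborhood has at most one bundle with $r/2$ nodes or fewer. Suppose there are $p$ bundles, and the $j$-th has $s_j$ nodes and $k_j$ neighbors. Lemma 2.2 and $k_j=O(\sqrt r)$ give
$$p+\sum_j k_j=O\!\left(\frac m{\sqrt r}+rk+1\right),\qquad \sum_j k_j^2=O\!\left(m+r^{3/2}(k+1)\right).\tag{1}$$

Consider a machine that contains a dictionary of all live marked pieces with at most $r$ inner nodes and $O(\sqrt r)$ boundary nodes, grouped into $\approx$-classes. The dictionary is finite and independent of $P$. We give the machine three items.

1. The unmarked outline of $(P,Y)$, encoded by Lemma 2.1(2), and the positions of the boundary nodes of $P$. This takes $O(|Y|+(k+1)\ell)$ bits. The numbering of the decoded outline orders each neighborhood, so each bundle defines a subpiece.
2. For each neighborhood, its number of bundles in unary. For each bundle, the value $s_j$ and the $\approx$-class of its subpiece. A bundle takes $\delta(k_j^2+s_j)+K_\delta+O(\log r)$ bits.
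3. A position in the list defined next.

The machine fills every bundle with every piece of the named class, in all combinations. It erases the markings and removes isomorphic duplicates. It then prints the entry of the resulting list at the given position.

The list contains $P$ with its marking erased. By Lemma 3.3, applied with the original marking on $P[Y]$, every entry belongs to $\mathrm{Var}(P)$. So item 3 needs at most $v(P)+1$ bits.

By (1), the other two items and the delimiters take at most
$$O(\delta m)+O\!\left(\frac{(K_\delta+\log r)\,m}{\sqrt r}\right)+K'(k+1)\ell$$
bits, where $K'$ depends on $\delta$, $r$ and $\mathcal K$. Choose $\delta$, and then $r$, so that the first two terms total at most $\varepsilon m=\varepsilon s+\varepsilon k$.

For this fixed $r$, the machine runs in $2^{O(m\log m)}$ time, even with brute-force isomorphism tests. Its simulation by $U$ therefore meets the limit $2^{m^2}$ for all large $m$. The prefix naming the machine has constant length. Property T2 follows. ∎

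### 4.2 Lifting a code

**Lemma 4.2.** *Given $t$, a multiset of $t$ strings with lengths $L_1,\dots,L_t$ can be stored in*
$$\sum_{i=1}^t\Bigl((L_i-\log t)^++O(\log(L_i+2))\Bigr)$$
*bits. Encoding and decoding take $O(t+\sum_iL_i)$ time.*

*Proof.* Let $a=\lfloor\log t\rfloor$. The *head* of a string is its first $a$ bits, padded with zeros if necessary. Its *tail* is the rest. Sort the strings by head using counting sort. For each possible head, in order, write one $1$ per string with that head and then a $0$. This takes $t+2^a\le2t$ bits. Then write one *record* per string, in sorted order, consisting of the Elias $\gamma$-code of $L_i+1$ and the tail. ∎

Given a tight code $\mathsf C$, define the code $\mathsf C^\uparrow$ by the following steps.

- *E1:* Compute $X$ and the children of $P$. Write $s$, $k$ and the outline of $(P,X)$, using $O(\ell)$ bits per node and edge.
- *E2:* The *key* of a tiny child is its adjacency matrix under any order of its inner nodes. There are $2^{O((\tau+h)^2)}=O(\ell)$ possible keys. For each neighborhood and each key, write the number of tiny children that have them.
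- *E3:* For each neighborhood, write the number of members of its family. Store their codewords $\mathsf C(P_i)$ by Lemma 4.2.

The decoder performs two steps.

- *D1:* Read the outline. Recover the tiny children from their keys and the proper children from their codewords.
- *D2:* Attach the inner nodes of each child to the corresponding neighborhood in $P[X]$.

**Lemma 4.3.** *If $\mathsf C$ is tight, then so is $\mathsf C^\uparrow$. Apart from the calls to $\mathsf C$ on the proper children, encoding and decoding take $O(\|P\|)$ time.*

*Proof.* Steps E1 and E2 and the family sizes take $O((|X|+1)\ell^2)$ bits. Let $L_i=|\mathsf C(P_i)|$. Property T1 gives $\log(L_i+2)=O(\ell_i)$. By Lemmas 3.2 and 4.2,
$$|\mathsf C^\uparrow(P)|\le\sum_i(L_i-\log t_i)^++f_0(P)\tag{2}$$
for a negligible function $f_0$. Since $\sum_iL_i=O(\|P\|)$, Property T1 holds.

Fix $\mathcal K$. On live pieces we have $L_i\le v(P_i)+f(P_i)$ for a nonnegative negligible function $f$. By (2) and Lemma 3.4,
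$$|\mathsf C^\uparrow(P)|\le v(P)+|X|\ell+\sum_if(P_i)+f_0(P).$$
The last three terms are negligible by Lemma 3.2. This proves Property T2.

The children have $O(m)$ nodes in total, because $P$ has $O(m)$ edges. An orientation with bounded out-degrees lets us extract each child, including the edges inside its boundary, in time linear in its size. Radix sort groups the boundary lists in $O(m)$ time. A key fits in $O(1)$ words and is computed in time linear in the size of its child. The decoder expands each possible key into an edge list once. The remaining time bounds follow from Lemmas 3.1 and 4.2. ∎

### 4.3 Queries

We add a directory to $\mathsf C^\uparrow(P)$, along the lines of [BF10]. Queries on a piece ignore the edges between two boundary nodes. Suppose that $\mathsf C$ supports the queries of Theorem 1.1(2), given constant-time access to any $O(\log n)$ consecutive bits of a codeword. We show the same for $\mathsf C^\uparrow$. Tiny children and short $\gamma$-codes are handled by table look-up.

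A *group* is a nonempty family, or a nonempty maximal set of tiny children with the same neighborhood and key. There are $O((|X|+1)\ell)$ groups. Number the nodes of $P$ with $X$ first, and then group by group and child by child. Within a family, use the sorted order of Lemma 4.2. The directory has three parts.

1. The outline as adjacency arrays, an orientation of it with bounded out-degrees, and the degrees in $P$ of the nodes of $X$. An edge between $x\in X$ and a neighborhood $A$ records the position of $x$ in $A$.
2. For each neighborhood, the list of its nonempty groups. For each group, its neighborhood, its key if any, its number of children, its first node, and its offsets in the codeword and in the vectors below.
3. Four bit vectors with rank and select. They hold, respectively, the first nodes of groups, the first nodes of proper children, the starting positions of records, and the concatenated unary head counts.

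The first two parts take $O((|X|+1)\ell^2)$ bits. A bit vector of length $z$ with $y$ ones can be stored with constant-time rank and select in $\log\binom zy+o(z)$ bits, and built in $O(z)$ time [RRS07]. For every $\varepsilon>0$, this is at most $\varepsilon z+K(y+1)$ bits for a suitable $K$. Our vectors have $z=O(\|P\|)$. Their values of $y$ are negligible by Lemma 3.2. Hence the directory has negligible size, and Lemma 4.3 and inequality (2) remain valid when it is included.

Given a node outside $X$, rank and select find its group, its child and its number within that child. For a proper child they also find the head and the record. This gives constant-time access to the child's codeword. We pass the query to the child. We translate inner nodes in the answer by an offset, and boundary nodes by the list $A$.

For $x\in X$, the color and degree are stored. To list the neighbors of $x$, first list those in $X$. Then visit each neighborhood containing $x$ and each of its children, and list the inner neighbors of $x$ in that child. Every such child supplies at least one, so the delay is constant.

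Adjacency within $X$ is tested by scanning the out-edges of both nodes in the outline. To test $x\in X$ against a node of a child with boundary $A$, find the position of $x$ in $A$ by the same scan, and ask the child. Inner nodes of different children are non-adjacent.

### 4.4 Proving Theorem 1.1

*Proof of Theorem 1.1.* Let $A_h=(\mathsf B^\uparrow)^\uparrow$, with directories, applied to $G$ as a piece with empty boundary.

By Lemma 3.1, the code $\mathsf B$ is called only on pieces with at most $M=O((\log\log n)^{19})$ nodes. Its tables take $2^{O(M^2)}=n^{o(1)}$ time and space. The decoder can build them because the codeword begins with $n$. The adjacency matrix and the codeword of such a piece fit in $O(1)$ words. So a call to $\mathsf B$ takes time linear in the size of the piece, and tables of the same order answer all queries on it. Lemmas 3.2 and 4.3 give Conditions C1 and C2. Applying Section 4.3 twice gives Statement 2.

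Let $\mathcal G$ be narrow, with marked class $\mathcal K$. Mark $G\in\mathcal G$ so that it lies in $\mathcal K$. Every $Q\approx G$ has $n$ nodes and lies in $\mathcal K$, so $v(G)\le\log\mathrm{num}(\mathcal G,n)$. By Lemmas 4.1 and 4.3, the code $A_h$ is tight. Therefore
$$|\mathrm{Code}_{A_h}(G)|\le v(G)+o(n)\le\log\mathrm{num}(\mathcal G,n)+o(n).$$
Condition C3 holds. ∎

**Remark.** The same scheme recovers the bound of [Lu14, BF10, HKM22] in the minor-free case. Let $\mathcal G$ be closed under induced subgraphs, with $\log\mathrm{num}(\mathcal G,n)\le\beta n+o(n)$. In Lemma 4.1, write each bundle directly as a member of $\mathcal G$ with a boundary list. This takes $(\beta+\delta)(s_j+k_j)+O((k_j+1)\log r)$ bits plus a constant depending on $\delta$. By (1), $|\mathsf B(P)|-\beta s$ is negligible on pieces whose graph lies in $\mathcal G$. Inequality (2) and Lemma 3.2 preserve this under lifting. Thus $A_h$ uses at most $\beta n+o(n)$ bits.

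## 5 Narrow classes

A property of graphs has *short summaries* if each $K_h$-minor-free piece $P$ can be assigned a string of $O((k+1)\ell)$ bits that, together with $H$, determines whether $H\oplus P$ has the property. By Lemma 2.1(1), we may assume that a summary includes $k$, $s$ and the boundary graph. Hidden constants in this section may depend on the property.

For minors we use a known theorem.

**Lemma 5.1** (Baste, Sau and Thilikos [BST23]). *For every graph $F$, the $K_h$-minor-free pieces with a given boundary graph on $k$ nodes fall into $2^{O(k\log(k+1)+1)}$ classes such that whether $H\oplus P$ has an $F$-minor depends only on $H$ and the class of $P$.*

### 5.1 Connectivity

A *separation* of a graph is a partition $(L,Z,R)$ of its nodes with no edge between $L$ and $R$. Its *order* is $|Z|$. Its *trace* on a set $T$ of *terminals* is $(L\cap T,Z\cap T,R\cap T)$. A set $W\supseteq T$ *covers* $T$ if, for every separation of order less than $\kappa$, there is one with the same trace, no larger order, and $Z\subseteq W$.

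The next lemma is a form of the known linear-size sparsifiers for small cuts [CDK+21, SY22]. We include a proof, which uses the following bound on important separators [Mx06, CLL09]. Fix a node $v$ and a set $D$. A connected set $C\ni v$ with $N[C]\cap D=\varnothing$ is *important* if every such set properly containing $C$ has more neighbors. At most $4^p$ important sets have at most $p$ neighbors.

**Lemma 5.2.** *In any graph $J$, every terminal set $T$ has a cover of size $O(|T|)$.*

*Proof.* *Case 1: every separation of order less than $\kappa$ has at most $4\kappa$ terminals in $L$ or at most $4\kappa$ terminals in $R$.*

For $v\in T$, let $\mathcal C_v$ consist of the connected sets $C\ni v$ with $|N(C)|<\kappa$ and $|C\cap T|\le4\kappa$. The *signature* of $C$ is $(C\cap T,\,N(C)\cap T)$. Call $C$ *extreme* if no set of $\mathcal C_v$ properly containing $C$ has the same signature and at most as many neighbors.

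Only $O(1)$ signatures occur in $\mathcal C_v$. To see this, add a node $z$ and, for each $u\in T$, a node $u'$ adjacent to $u$ and $z$. Take $D=\{z\}$. Each $C\in\mathcal C_v$ now has at most $5\kappa$ neighbors, so it lies in an important set $C^*$ with at most $5\kappa$ neighbors. Each terminal $u\in C^*$ contributes the neighbor $u'$. So $N[C^*]$ contains at most $5\kappa$ terminals, and these include all terminals of $N[C]$. There are $O(1)$ choices of $C^*$, which proves the claim.

An extreme set with signature $(L_0,Z_0)$ is important in $J-Z_0$ for $D=T\setminus(L_0\cup Z_0)$. Hence $\mathcal C_v$ has $O(1)$ extreme sets. Let $W$ consist of $T$ and the neighborhoods of all extreme sets, over all $v\in T$. Then $|W|=O(|T|)$.

Consider a separation of order less than $\kappa$, say with $|L\cap T|\le4\kappa$. By moving nodes to $R$, we may assume that every component of $J[L]$ contains a terminal and that $Z\subseteq T\cup N(L)$. Among the separations with these properties, the same trace and no larger order, take one with $L$ maximal.

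Suppose a component $C$ of $J[L]$ is not extreme, as witnessed by $C'\supsetneq C$. Put $L'=L\cup C'$ and $Z'=(Z\cap T)\cup N(L')$. Then
$$Z'\subseteq(Z\setminus N(C))\cup N(C'),$$
so $|Z'|\le|Z|$, and the trace is unchanged. Since $C'$ contains a node of $N(C)\subseteq Z$, we have $L'\supsetneq L$. This contradicts maximality. Thus every component of $J[L]$ is extreme, and $Z\subseteq W$.

*Case 2: some separation $(L,Z,R)$ of order less than $\kappa$ has more than $4\kappa$ terminals on each side.*

Consider $J[L\cup Z]$ with terminals $T_1=(T\cap L)\cup Z$, and $J[R\cup Z]$ with terminals $T_2=(T\cap R)\cup Z$. The union of a cover of $T_1$ and a cover of $T_2$ covers $T$. Indeed, we can restrict a separation to the two graphs, replace both restrictions, and recombine them, since they still agree on $Z$.We have $4\kappa<|T_i|<|T|$ and
$$(|T_1|-2\kappa)+(|T_2|-2\kappa)\le|T|-2\kappa .$$
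With Case 1 as the base, induction gives a cover of size at most $K(|T|-2\kappa)$ whenever $|T|>4\kappa$, for a constant $K$. Smaller terminal sets fall under Case 1. ∎

**Lemma 5.3.** *Being $\kappa$-connected has short summaries.*

*Proof.* Let $W$ cover the boundary of $P$, with $|W|=O(k)$. Number $W$ beginning with the boundary. Let $\alpha$ be the minimum of $|N[I]|$ over the nonempty sets $I$ of inner nodes with $|N(I)|<\kappa$, or $\infty$ if there is none. The summary contains $\alpha$ and the outline of $(P,W)$. It is short by Lemma 2.2.

Let $G=H\oplus P$ have $n$ nodes. Then $G$ fails to be $\kappa$-connected exactly when one of the following holds:

- $n\le\kappa$;
- $\alpha<n$;
- $G$ has a separation of order less than $\kappa$ in which both $L$ and $R$ contain a node of $H$.

The second case accounts for separations with a nonempty side consisting only of inner nodes of $P$. The third depends only on $H$ and on the minimum order, when less than $\kappa$, of a separation of $P$ with each given trace. Since $W$ is a cover, the outline determines these minima. ∎

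### 5.2 First-order properties

The *$\rho$-projection* of a node $v\notin W$ is the set of nodes of $W$ that $v$ reaches by a path of length at most $\rho$ with no other node in $W$.

**Lemma 5.4** ([DDF+16, EGK+17]). *Fix $\rho$. In a $K_h$-minor-free graph, every set of $k$ nodes lies in a set $W$ of $O(k)$ nodes such that each $\rho$-projection onto $W$ has size $O(1)$, and only $O(k+1)$ distinct $\rho$-projections occur.*

We combine this with the game proof of Gaifman's locality theorem [EF95]. A similar combination is used in [PST18].

**Lemma 5.5.** *Every first-order property has short summaries.*

*Proof.* Let the sentence have quantifier rank $q$. Put $r_0=0$, $d_j=2r_j+1$ and $r_{j+1}=3d_j+r_j$. Consider colored graphs with any finite number of additional unary predicates.

The *$j$-type* of a tuple is the set of formulas of rank at most $g_j$ that it satisfies in the subgraph induced by the nodes within distance $r_j$ of it. Here $g_0=0$, and $g_{j+1}$ is large enough to express the bounded-distance statements about $j$-types used below. The numbers $g_j$ do not depend on the number of predicates.

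The *profile* of a graph records the following for each $j<q$ and each $j$-type $\theta$ of a single node: the largest number, capped at $q$, of nodes of type $\theta$ at pairwise distance greater than $2d_j$.

We claim that Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game on two graphs with equal profiles. She keeps the $j$-types of the chosen tuples equal when $j$ rounds remain. Suppose that $\bar a$ and $\bar b$ have equal $(j+1)$-types, and Spoiler picks $a$.

If $a$ is within distance $3d_j$ of $\bar a$, the $r_j$-ball around $\bar aa$ lies inside the $r_{j+1}$-ball around $\bar a$. Equality of the $(j+1)$-types then supplies an answer $b$.

Otherwise, let $\theta$ be the $j$-type of $a$. Let $e$ be the largest number of $\theta$-nodes within distance $d_j$ of $\bar a$ at pairwise distance greater than $2d_j$. Then $e\le|\bar a|<q$. The corresponding number for $\bar b$ is also $e$, because the $(j+1)$-type determines it. Adding $a$ gives $e+1$ nodes of type $\theta$ at pairwise distance greater than $2d_j$. The second graph also has $e+1$ such nodes, so one of them, $b$, is farther than $d_j$ from $\bar b$. The $r_j$-balls around $b$ and $\bar b$ are disjoint and non-adjacent, as are those around $a$ and $\bar a$. Combining the strategies on the two parts shows that $\bar aa$ and $\bar bb$ have equal $j$-types. The claim follows.

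Now apply Lemma 5.4 to the boundary of $P$, with $\rho=r_q+1$. Number $W$ beginning with the boundary. Let $P^\circ$ be $P-W$, with unary predicates that record adjacency to each numbered node of $W$ and the colors of the two arcs. The summary consists of $P[W]$ and the profile of $P^\circ$.

The $r_q$-ball of a node of $P^\circ$ carries only predicates that refer to its $\rho$-projection. Each of its $j$-types is therefore specified by that projection and one of $O(1)$ further possibilities. So $O(k+1)$ types occur, and each can be named in $O(\ell)$ bits. The summary is short.

If $P$ and $Q$ have equal summaries, Duplicator wins on $H\oplus P$ and $H\oplus Q$. She plays the identity on $H$ and $W$, and her winning strategy on $P^\circ$ and $Q^\circ$. Thus the two graphs agree on the sentence. ∎

### 5.3 Proving Theorems 1.2 and 1.4

*Proof of Theorem 1.2.* Use the marking to record the quantified sets. Let $\mathcal K$ consist of the marked graphs that are $K_h$-minor-free and satisfy the Boolean combination.

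Each statement in the combination has short summaries. For first-order sentences, use Lemma 5.5. For connectivity and minors, apply Lemmas 5.3 and 5.1 to the marked subgraph of the piece. For cardinalities, record the size of each set within the piece. Lemma 5.1 also gives short summaries for being $K_h$-minor-free.

Two live pieces that agree on all these summaries are interchangeable. Hence $\iota(k,s)\le2^{O((k+1)\ell)}$, which is subquadratic. Erasing the markings from $\mathcal K$ gives the required class. ∎

*Proof of Theorem 1.4.* For $a\ge4$, the $a\times a$ grid has at least $2^{a^2}/8$ non-isomorphic node colorings with two colors. On inputs shorter than $a^2/2$ bits, the first $a$ Turing machines print fewer than $a2^{a^2/2+1}<2^{a^2}/8$ graphs. Choose a coloring $G_a$ that is isomorphic to none of them, and take the class $\{G_a:a\ge4\}$. Every computable decoder needs at least $a^2/2$ bits for $G_a$ once $a$ is large enough.

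It remains to bound the index, and it suffices to count the live pieces. If $s\le k^2$, a live piece is a planar graph with $O(k^2)$ nodes and a boundary list. By Lemma 2.1(2), there are $2^{O(k^2)}$ of them.

Suppose $s>k^2$. The piece lies in some $G_a$ with $a>k$. The rows and columns that avoid its boundary form a connected set that misses at most $k^2$ nodes. The inner set is a union of components of $G_a$ minus the boundary, so it must contain this connected set. Hence $a^2\le s+k^2<2s$.

There are at most $2s$ choices for $a$, at most $(2s)^k$ boundary lists, and at most $2^{4k+1}$ unions of components. Their product is $2^{O(k^2+\log^2(s+2))}$. ∎

## 6 Concluding remarks

The result is asymptotic. The $o(n)$ term decreases very slowly relative to $n$, and the exhaustive search makes the scheme impractical. It would be useful to replace the base code by an efficient one with an explicit error bound for the classes of Theorem 1.2.

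Theorem 1.1 concerns a fixed excluded minor, so it does not include the growing-genus range of [Lu14]. We have not treated updates or 3D floorplans, both also proposed there. Finally, which uses of universal set quantifiers can be added to Theorem 1.2? Critical graphs for colorability are a natural first case.
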